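\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Bad}{\mathcal B}
\newcommand{\Cl}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{convention}{Convention}

\title[Localization length of non-Hermitian Anderson wires]{A linear bound on the localization length of non-Hermitian Anderson wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
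The non-Hermitian Anderson model is a discrete Schr\"odinger operator whose potential consists of independent complex random variables. We prove that, for any disorder strength and at any complex energy, fractional moments of its Green function decay exponentially in the effective resistance, on every graph of bounded degree. Consequently, the localization length of a wire with $W$ sites in its cross-section is at most a constant times $W$, as predicted by scaling theory. Exponential localization on all graphs with volume growth exponent less than two follows as well.
\end{abstract}

\maketitle

\section{Introduction}

This paper bounds the \emph{localization length} of the Anderson model with a complex potential. The tool is a deformation argument of Mermin--Wagner type in which the deformation parameter is itself complex. We first describe the problem.

\subsection{Localization in wires}
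A \emph{wire} is a graph of the form $\Z\times\Sigma$, where the cross-section $\Sigma$ has $W$ vertices. The basic examples are strips in $\Z^2$ and bars in $\Z^3$. An independent random potential on a wire localizes waves, however weak it is, and the question is on what length scale. Thouless \cite{Th} predicted that the scale is at most of order $W$. This order is expected to be attained by weakly disordered bars.

The rigorous bounds are much weaker. For real potentials, positivity of the Lyapunov exponents is classical, see \cite{GM}, but the argument is not quantitative. The best bound on the localization length of a strip is $\exp(W^{1+o(1)})$, due to Bourgain \cite{Bo}; see also Binder, Goldstein and Voda \cite{BGV}. Even a polynomial bound is a conjecture, recorded for example in \cite{Dr}. The recent preprint \cite{OAI}, on pure point spectrum in $\Z^2$ for uniform real potentials, does not estimate the localization length. More is known when every layer of the wire carries a full $W\times W$ random matrix. For such band matrices Schenker \cite{Sc} proved a polynomial bound, which was improved in \cite{CS,CPSS,Go}, and Drogin \cite{Dr} reached the sharp order. See also \cite{Yin} for the block Anderson model. These models have about $W^2$ random parameters in each layer, whereas a potential has only $W$.

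We study the wire problem for \emph{complex} potentials. The imaginary part describes random gain and loss, as in an optical medium. This non-Hermitian Anderson model has been investigated by numerics and by scaling theory \cite{TME,HS,KR,LOS}. It is equivalent to a Hermitian problem, that of quasiparticles at the Fermi level of a disordered superconductor in symmetry class CI \cite{LXKOS}, and for such wires the predicted localization length is again linear in $W$ \cite{BFGM}.

We prove the predicted upper bound for this model, at every energy and every disorder strength. To our knowledge, no polynomial bound was previously available for a wire whose only randomness is a potential, real or complex. The geometry of the wire enters only through its electrical resistance, so we state the result for general graphs.

\subsection{Definitions and statements}
Fix an integer $A\ge2$ and a probability density $\rho$ on $\C$ which is bounded, lower semicontinuous and has a finite second moment. Examples are the uniform densities on an open rectangle or disc, and all Gaussian densities.

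\begin{definition}\label{def:model}
Let $\Lambda$ be a finite graph with degrees at most $A$. A \emph{hopping matrix} is a complex matrix $T$ indexed by the vertices of $\Lambda$ such that $T_{vw}=T_{wv}$ and $|T_{vw}|\le A$ for all $v,w$, and such that, for $v\ne w$,
\[
|T_{vw}|\ge1/A\quad\text{if }v\sim w,\qquad T_{vw}=0\quad\text{otherwise}.
\]
The \emph{non-Hermitian Anderson model} with disorder strength $\lambda\in(0,1]$ is
\[
H=T+\lambda V,
\]
where $V$ is diagonal and its entries $V_v$ are independent with density $\rho$. Its \emph{Green function} at energy $z\in\C$ is $G=(H-z)^{-1}$.
\end{definition}

The standard case is that $T$ is the adjacency matrix. Values $\lambda>1$ can be absorbed into $\rho$. Write $R(x,y)$ for the effective resistance in $\Lambda$ with unit conductances. Thus $R(x,x)=0$ and, for $x\neq y$,
\begin{equation}\label{eq:R}
\frac1{R(x,y)}=\min\Big\{\sum_{\{v,w\}\text{ an edge}}(f_v-f_w)^2\ :\ f\in\R^\Lambda,\ f_x=0,\ f_y=1\Big\}.
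\end{equation}

\begin{convention}
The letters $c$ and $C$ stand for positive constants which depend only on $\rho$ and $A$. The letter $M$ stands for a quantity of the form $C\lambda^{-C}$. Different appearances of these letters may have different values.
\end{convention}

\begin{theorem}\label{thm:main}
For every $\Lambda$, $T$ and $\lambda$ as in Definition~\ref{def:model}, every $|z|\le A$ and all $x,y\in\Lambda$,
\[
\E|G(x,y)|^{1/2}\le M\exp\big(-R(x,y)/M\big).
\]
\end{theorem}

The theorem concerns one energy at a time, but it also controls the eigenvectors. The eigenvalues of $H$ are almost surely simple. Denote them by $z_k$, and let $\varphi_k$ be corresponding eigenvectors of unit $\ell^2$ norm.

\begin{corollary}\label{cor:eig}
For all $o,x\in\Lambda$,
\begin{equation}\label{eq:corr}
\E\sum_{k:|z_k|\le A}|\varphi_k(o)|^4\,|\varphi_k(x)|\le M\exp\big(-R(o,x)/M\big).
\end{equation}
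Further, with probability at least $1-1/|\Lambda|$, for every $k$ with $|z_k|\le A$ there is a vertex $o_k$ such that
\[
|\varphi_k(x)|\le M|\Lambda|^5\exp\big(-R(o_k,x)/M\big)\qquad\text{for all }x\in\Lambda.
\]
\end{corollary}

If $\rho$ has compact support then all eigenvalues are covered, after enlarging $A$.

Now let $\Lambda=\{1,\dots,n\}\times\Sigma$ be a piece of a wire with degrees at most $A$. A function of the first coordinate in \eqref{eq:R} shows that
\begin{equation}\label{eq:Rwire}
R\big((i,\sigma),(j,\sigma')\big)\ge|i-j|/W.
\end{equation}
Hence the Green function and the eigenvectors decay on the scale $MW$. To express this by Lyapunov exponents, let $T$ be the adjacency matrix of the wire and $T_\Sigma$ that of $\Sigma$. Let $V^{(j)}$ be the potential on layer $j$. The transfer matrices are
\[
\Phi_j=\begin{pmatrix}z-T_\Sigma-\lambda V^{(j)}&-I\\ I&0\end{pmatrix}.
\]
They are complex symplectic, so their Lyapunov exponents $\gamma_1\ge\dots\ge\gamma_{2W}$ are symmetric about zero. The localization length is $1/\gamma_W$.

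\begin{corollary}\label{cor:wire}
For every such wire, every $\lambda\in(0,1]$ and every $|z|\le A$,
\[
\gamma_W\ge\frac{c\lambda^C}{W}.
\]
\end{corollary}

Our last statement concerns an infinite connected graph $\Gamma$ with degrees at most $A$, equipped with a hopping matrix. Let $b(r)$ be the largest size of a ball of radius $r$. Let $R_*(r)$ be the infimum of $R(x,y)$ over finite induced subgraphs $\Lambda$ and over $x,y\in\Lambda$ with $\dist_\Gamma(x,y)=r$.

\begin{corollary}\label{cor:fractal}
Suppose that $\limsup_{r\to\infty}R_*(r)/\log b(r)=\infty$. This holds, in particular, if $b(r)=O(r^\alpha)$ for some $\alpha<2$. Then for every $\lambda\in(0,1]$ there are $C',c'>0$ such that
\[
\E|G(x,y)|^{1/2}\le C'e^{-c'\dist_\Gamma(x,y)}
\]
for all finite induced subgraphs $\Lambda$, all $x,y\in\Lambda$ and all $|z|\le A$.
\end{corollary}

This covers the Sierpi\'nski gasket and carpet graphs, at all energies. For localization near the spectral edge on such graphs, with real potentials, see \cite{SWZ}. On $\Z^2$ the hypothesis just fails. There the resistance is logarithmic, and Theorem~\ref{thm:main} gives power-law decay.

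The Hermitian form of the results is as follows. With real and imaginary parts taken entrywise, and with $z=0$,
\[
\begin{pmatrix}\re H&\im H\\ \im H&-\re H\end{pmatrix}^{-1}
=\begin{pmatrix}\re G&-\im G\\-\im G&-\re G\end{pmatrix}.
\]
The matrix being inverted is the Bogoliubov--de Gennes Hamiltonian of class CI, with random chemical potential and random on-site pairing. Theorem~\ref{thm:main} therefore bounds its Green function at the Fermi level.

We do not prove a matching lower bound on the localization length, and we make no attempt to optimize the power of $\lambda$. The proof needs a density on $\C$, so it does not settle the conjecture for real potentials.

\subsection{Overview of the proof}
We follow the scheme which Schenker \cite{Sc} introduced on a suggestion of Aizenman. If $\E|G(x,o)|$ is bounded while $\log|G(x,o)|$ has large fluctuations, then $|G(x,o)|$ is typically small. More precisely, it suffices to show that $\log|G(x,o)|$ has variance at least of order $R(o,x)$ under a family of tilted measures. Mermin--Wagner arguments were used for this purpose in \cite{CPSS}, and deformations adapted to a single vector appear in \cite{Go,Dr}.

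We use the column $\psi=G(\cdot,o)$ as the variable of integration in place of $V$, in the spirit of the one-dimensional method of Kunz and Souillard \cite{KS}. The equation $(H-z)\psi=\delta_o$ expresses $V_v$ through the ratios $\psi_w/\psi_v$, $w\sim v$. The density of $\psi$ is thus a product of local terms and of the Jacobian $|\det(H-z)|^2$. We deform $\psi_v$ to $e^{\zeta\tau_v}\psi_v$, where $\tau$ is close to the minimizer in \eqref{eq:R}. This moves $\log|\psi_x|$ by $\re\zeta$, and the cost in the local terms should be of order $|\zeta|^2/R(o,x)$.

Two difficulties arise. The first is that the determinant is not local. For the vertex-reinforced jump process, Kozma and Peled \cite{KP} and Sabot \cite{Sa} discard a determinant from a Mermin--Wagner estimate because it is log-convex. Ours is not log-convex, but it is holomorphic in $\zeta$. If we add the costs of the real and the imaginary directions, its contribution vanishes. This is where the complex potential is essential.

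The second difficulty is that $V_v$ is very sensitive to the deformation when some ratio $\psi_w/\psi_v$ is large. Moreover, $\rho$ need not be smooth. Following the treatment of singular interactions in \cite{ISV,Ri}, we declare some vertices bad and keep $\tau$ constant around them. As in \cite{KP}, this requires an a priori proof that large gradients are sparse. Ours rests on the symmetry of $H$, through an inequality which bounds all minors of a complex symmetric matrix by its principal minors.

\section{Inputs on the Green function}\label{sec:inputs}

Until \S\ref{sec:cor} we absorb $z$ into the diagonal of $T$, doubling $A$, so that $G=H^{-1}$. We assume that $\Lambda$ is connected, since $G$ vanishes between different components. Fix $o\in\Lambda$ and set
\[
\psi_v=G(v,o),\qquad u_v=\log|\psi_v|.
\]
For a matrix $L$, let $L[I,J]$ be the submatrix with rows $I$ and columns $J$. Let $\mu(L)$ be the largest modulus of a minor of $L$, where the empty minor equals $1$. For $U\subset\Lambda$ write $H_U=H[U,U]$ and $G_U=H_U^{-1}$. We write $\E^B$ and $\P^B$ for expectation and probability conditioned on $(V_v)_{v\notin B}$.

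Every minor of $H$ is a \emph{multi-affine} polynomial in $V$, meaning that it has degree at most one in each variable. The principal minors are nonzero polynomials, so all the $G_U$ exist almost surely. The minor which forms the numerator of $\psi_v$ is nonzero too. Indeed, if $\gamma$ is a shortest path from $o$ to $v$, then the coefficient of $\prod_{w\notin\gamma}\lambda V_w$ in this minor is, up to sign, the product of the entries of $T$ along $\gamma$. Thus $\psi$ almost surely lies in $\Omega=(\C\setminus\{0\})^\Lambda$.

Our first input is the law of $\psi$. Equip $\Omega$ with the measure $d\nu=\prod_v d^2\psi_v/|\psi_v|^2$, which is invariant under coordinatewise multiplication. For $\psi\in\Omega$ put
\begin{equation}\label{eq:V}
V_v(\psi)=\frac1\lambda\Big(\frac{\one_{v=o}}{\psi_o}-\sum_wT_{vw}\frac{\psi_w}{\psi_v}\Big),\qquad H(\psi)=T+\lambda V(\psi).
\end{equation}

\begin{lemma}\label{lem:density}
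The density of $\psi$ with respect to $\nu$ is
\[
\lambda^{-2|\Lambda|}\,|\det H(\psi)|^2\prod_v\rho\big(V_v(\psi)\big).
\]
\end{lemma}

\begin{proof}
The potential \eqref{eq:V} is the unique one for which $H\psi=\delta_o$. So $\psi\mapsto V(\psi)$ is a holomorphic bijection from $\{\psi\in\Omega:\det H(\psi)\ne0\}$ onto a set of potentials of full measure. Differentiating $H\psi=\delta_o$ gives $\partial V_v/\partial\psi_w=-H_{vw}/(\lambda\psi_v)$. The real Jacobian is the squared modulus of the determinant of this matrix.
\end{proof}

The second input is an elementary estimate. For a polynomial $P$, let $\|P\|$ be the largest modulus of its coefficients.

\begin{lemma}\label{lem:poly}
If $P\neq0$ is a multi-affine polynomial in $k$ of the variables $V_v$, then
\[
\E|P|\le C^k\|P\|,\qquad \E|P|^{-1}\le C^k/\|P\|.
\]
\end{lemma}

\begin{proof}
The first bound is the triangle inequality. For the second, we start with
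\begin{equation}\label{eq:one}
\int\frac{\rho(s)\,d^2s}{|s-a|}\le\frac C{1+|a|},\qquad a\in\C.
\end{equation}
If $0\le f\le\|\rho\|_\infty$, then rearrangement gives $\int f(s)|s-a|^{-1}d^2s\le C(\int f)^{1/2}$. For $|a|\le1$, apply this to $f=\rho$. For $|a|>1$, apply it to the restriction of $\rho$ to $\{|s|\ge|a|/2\}$, whose mass is at most $C/|a|^2$, and use $|s-a|\ge|a|/2$ elsewhere. This proves \eqref{eq:one}.

Now write $P=V_vP_1+P_0$, where $P_0$ and $P_1$ do not involve $V_v$. By \eqref{eq:one}, the average of $|P|^{-1}$ over $V_v$ is at most $C/(|P_0|+|P_1|)$. One of $P_0$, $P_1$ has the same norm as $P$, and induction on $k$ finishes the proof.
\end{proof}

Let $B\subset\Lambda$ and condition on the potential outside $B$. Then $\psi_v=P/Q$ for nonzero multi-affine polynomials $P,Q$ in $(V_w)_{w\in B}$. Set $\bar u_v^B=\log(\|P\|/\|Q\|)$, which depends only on the potential outside $B$. Lemma~\ref{lem:poly} and the Cauchy--Schwarz inequality give
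\begin{equation}\label{eq:tight}
\E^B\exp\big(\tfrac12|u_v-\bar u_v^B|\big)\le C^{|B|}.
\end{equation}

The third input is an a priori bound on the minors of $G$. For a single entry it is a version of the basic estimate of Aizenman and Molchanov \cite{AM}. We derive it from the following inequality, which is the only use of the symmetry of $T$ in the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:sym}
If $L$ is a complex symmetric $n\times n$ matrix, then
\[
\sum_{|I|=|J|}|\det L[I,J]|^2\le2^n\sum_I|\det L[I,I]|^2.
\]
In particular, $\mu(L)\le2^n\max_I|\det L[I,I]|$.
\end{lemma}

\begin{proof}
By continuity we may assume that no principal minor vanishes. Let $\sigma_m$ be the part of the left-hand side in which $I$ and $J$ have the same intersection with $\{1,\dots,m\}$. It suffices to show that $\sigma_{m-1}\le2\sigma_m$ for $1\le m\le n$.

Consider first $m=1$. Split $\sigma_0=s_{00}+s_{01}+s_{10}+s_{11}$, where $s_{ij}$ collects the terms with $\one_{1\in I}=i$ and $\one_{1\in J}=j$. Form the $n\times2n$ matrix consisting of the identity followed by $L$. Let $e$ and $l$ be the first columns of its two halves, and let $\Xi$ be the sum of $qq^*$ over the remaining columns $q$. By the Cauchy--Binet formula,
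\[
\det(\Xi+\alpha\,ee^*+\beta\,ll^*)=s_{10}+\alpha s_{00}+\beta s_{11}+\alpha\beta s_{01}.
\]
If $\Xi$ is invertible, the left-hand side equals
\[
\det\Xi\cdot\big(1+\alpha\Theta_{11}+\beta\Theta_{22}+\alpha\beta\det\Theta\big),
\]
where $\Theta$ is the Gram matrix of $e,l$ with respect to $\Xi^{-1}$. Since $\det\Theta\le\Theta_{11}\Theta_{22}$, we obtain $s_{10}s_{01}\le s_{00}s_{11}$. If $\Xi$ is singular, the same inequality follows by adding a small multiple of the identity to $\Xi$ and passing to the limit. Symmetry of $L$ gives $s_{10}=s_{01}$. Hence
\[
s_{10}+s_{01}\le2\sqrt{s_{00}s_{11}}\le s_{00}+s_{11}=\sigma_1,
\]
and $\sigma_0\le2\sigma_1$.

For general $m$, group the terms of $\sigma_{m-1}$ and $\sigma_m$ according to the common intersection $S$ of $I$ and $J$ with $\{1,\dots,m-1\}$. Let $L'$ be the Schur complement of $L[S,S]$ in the principal submatrix of $L$ on $S\cup\{m,\dots,n\}$. It is symmetric, and
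\[
\det L[S\cup I',S\cup J']=\det L[S,S]\det L'[I',J']
\]
for $I',J'\subset\{m,\dots,n\}$ of equal size. Apply the case $m=1$ to $L'$ and sum over $S$.
\end{proof}

\begin{lemma}\label{lem:apriori}
For all $S\subset U\subset\Lambda$ and all $x,y\in U$,
\[
\E^S\,\mu\big(G_U[S,S]\big)^{1/2}\le M^{|S|},\qquad\E^{\{x,y\}}|G_U(x,y)|\le M.
\]
\end{lemma}

\begin{proof}
By the Schur complement formula, $G_U[S,S]=(L+\lambda V_S)^{-1}$, where $V_S=V[S,S]$ and $L$ is symmetric and determined by the potential outside $S$. The coefficients of the polynomial $P=\det(L+\lambda V_S)$ are the principal minors of $L$, multiplied by powers of $\lambda$. So Lemma~\ref{lem:sym} gives $\|P\|\ge(\lambda/2)^{|S|}\mu(L)$, and Lemma~\ref{lem:poly} gives
\begin{equation}\label{eq:muP}
\E^S\frac{\mu(L)}{|P|}\le M^{|S|}.
\end{equation}
By Jacobi's identity, each minor of $G_U[S,S]$ is, up to sign, a minor of $L+\lambda V_S$ divided by $P$. Also,
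\[
\mu(L+\lambda V_S)\le\mu(L)\prod_{v\in S}(1+|V_v|).
\]
The first claim follows from \eqref{eq:muP} by Cauchy--Schwarz. For the second, take $S=\{x,y\}$. Then $P\cdot G_U(x,y)$ equals $1$ if $x=y$ and $-L_{xy}$ otherwise, so \eqref{eq:muP} applies directly.
\end{proof}

\section{Comparison with percolation}\label{sec:perc}

In this section we define the bad vertices and show that they form small clusters. The source of sparseness is the following estimate, whose proof is deferred to \S\ref{sec:grad}.

\begin{proposition}\label{prop:grad}
Let $F$ be a connected set of $\ell\ge1$ edges, and let $B$ be the set of vertices within distance $2$ of an endpoint of an edge of $F$. Then
\[
\E^B\exp\Big(c\sum_{\{v,w\}\in F}|u_v-u_w|\Big)\le M^\ell.
\]
\end{proposition}

Fix $x\in\Lambda$ and write $R=R(o,x)$. If $R<2A+2$, then Theorem~\ref{thm:main} for the pair $x,o$ follows from Lemma~\ref{lem:apriori}. Since resistance is at most graph distance, we may therefore assume that
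\begin{equation}\label{eq:far}
\dist(o,x)\ge R\ge2A+2.
\end{equation}
Enlarge the probability space by variables $(\xi_v)_{v\in\Lambda}$ which are uniform on $[0,1]$ and independent of each other and of $V$. For $0\le t\le\frac14$ define the tilted measure
\[
d\P_t=\frac{e^{tu_x}}{\E e^{tu_x}}\,d\P.
\]
By \eqref{eq:tight} and Jensen's inequality, for every $B\subset\Lambda$,
\[
\E^Be^{2t(u_x-\bar u_x^B)}\le C^{|B|},\qquad\E^Be^{t(u_x-\bar u_x^B)}\ge C^{-|B|}.
\]
Cauchy--Schwarz now shows that every event $\mathcal E$ satisfies
\begin{equation}\label{eq:tilt}
\P_t^B(\mathcal E)\le C^{|B|}\,\P^B(\mathcal E)^{1/2}.
\end{equation}

Let $\varepsilon\in(0,1)$ and $K\ge1$ be parameters. Since $\rho$ is lower semicontinuous, there is a smooth function $g$, compactly supported in the open set $\{\rho>0\}$, with
\[
0\le g\le\sqrt\rho,\qquad\int g^2\ge1-\varepsilon.
\]
For the same reason, $\rho$ is bounded away from zero on the support of $g$. Let $h:\R\to[0,1]$ be smooth, equal to $1$ on $[-K,K]$ and to $0$ outside $[-K-1,K+1]$, with its first two derivatives bounded by absolute constants. Set
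\[
\chi_v=g(V_v)\prod_{w\sim v}h(u_w-u_v).
\]

\begin{definition}
A vertex $v$ is \emph{good} if $\xi_v<\chi_v^2/\rho(V_v)$, and \emph{bad} otherwise. The set of bad vertices is $\Bad$. The \emph{clusters} are the connected components of the spanning subgraph of $\Lambda$ formed by the edges with an endpoint in $\Bad$. We write $\Cl^+(v)$ for the cluster of $v$ when $\Bad$ is replaced by $\Bad\cup\{v\}$.
\end{definition}

The set $\Cl^+(v)$ depends only on $\Bad\setminus\{v\}$. It contains the clusters of $v$ and of all the neighbours of $v$.

\begin{lemma}\label{lem:perc}
One can choose $\varepsilon$, depending only on $\rho$ and $A$, and $K$ with $e^K\le M$, so that
\[
\P_t\big(|\Cl^+(v)|=n\big)\le(4A)^{-n}
\]
for all $v\in\Lambda$, all $0\le t\le\frac14$ and all $n\ge2A+2$.
\end{lemma}

\begin{proof}
There are at most $C^n$ connected vertex sets $Q$ of size $n$ which contain $v$. If $\Cl^+(v)=Q$, then every vertex of $Q$ is within distance one of $Q\cap(\Bad\cup\{v\})$. So $Q$ contains at least $n/(A+1)-1\ge\kappa n$ bad vertices, where $\kappa=1/(2A+2)$.

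Fix $Q$. Let $F$ be the set of edges with an endpoint in $Q$, and let $B$ be as in Proposition~\ref{prop:grad}. Then $|F|,|B|\le Cn$. A bad vertex $w$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $\xi_w\ge g(V_w)^2/\rho(V_w)$;
\item[(b)] $|u_w-u_{w'}|>K$ for some $w'\sim w$.
\end{enumerate}
Under $\P^B$, the events (a) for $w\in Q$ are independent, and each has probability at most $\varepsilon$. If (b) holds at $\kappa n/2$ or more vertices of $Q$, then the sum in Proposition~\ref{prop:grad} is at least $K\kappa n/4$. Therefore
\[
\P^B\big(\Cl^+(v)=Q\big)\le2^n\varepsilon^{\kappa n/2}+M^ne^{-cKn}.
\]
Applying \eqref{eq:tilt} and summing over $Q$,
\[
\P_t\big(|\Cl^+(v)|=n\big)\le C^n\big(2^n\varepsilon^{\kappa n/2}+M^ne^{-cKn}\big)^{1/2}.
\]
None of these constants depends on $\varepsilon$ or $K$. Take $\varepsilon$ small, and take $K$ to be a large constant multiple of $\log(2/\lambda)$.
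\end{proof}

From now on $\varepsilon$, $g$, $K$ and $h$ are fixed as in the lemma. In particular, $g$ depends only on $\rho$ and $A$.

\section{The deformation}\label{sec:def}

Let $f$ attain the minimum in \eqref{eq:R}, with $f_o=0$ and $f_x=1$. We flatten $f$ on the clusters. The representative of a cluster is $o$ if the cluster contains $o$. Otherwise it is $x$ if the cluster contains $x$, and in the remaining cases it is the first vertex of the cluster in some fixed order. Let $\tau_v$ be the value of $f$ at the representative of the cluster of $v$. Thus $\tau$ is a function of $\Bad$. Define also
\[
Z_v=|\Cl^+(v)|\sum_{\{w,w'\}\subset\Cl^+(v),\ w\sim w'}(f_w-f_{w'})^2.
\]

\begin{lemma}\label{lem:tau}
The following hold for $0\le t\le\frac14$.
\begin{enumerate}
\item[(i)] $\tau_o=0$, and $\tau_w=\tau_v$ whenever $v$ is bad and $w\sim v$.
\item[(ii)] $\E_t\tau_x\ge\frac12$.
\item[(iii)] $(\tau_w-\tau_v)^2\le Z_v$ for $w\sim v$, and $Z_v$ depends only on $\Bad\setminus\{v\}$.
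\item[(iv)] $\sum_v\E_tZ_v\le C/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) holds by construction.

We have $\tau_x=1$ unless $x$ lies in the cluster of $o$, in which case $\tau_x=0$. In that case $|\Cl^+(o)|\ge2A+2$ by \eqref{eq:far}. By Lemma~\ref{lem:perc} this has probability at most $\frac12$, which gives (ii).

If $w\sim v$, the representatives of the clusters of $v$ and $w$ are joined by a simple path inside $\Cl^+(v)$. Cauchy--Schwarz along this path gives (iii).

If $|\Cl^+(v)|=n$, then $\Cl^+(v)$ lies in the ball of radius $n$ about $v$. A given edge lies in at most $A^{n+1}$ such balls. Hence
\[
\sum_v\E_tZ_v\le\frac1R\sum_{n\ge1}nA^{n+1}\max_v\P_t\big(|\Cl^+(v)|=n\big),
\]
and (iv) follows from Lemma~\ref{lem:perc}.
\end{proof}

\section{Proof of the main result}\label{sec:main}

The central step is a lower bound on the fluctuations of $u_x$.

\begin{lemma}\label{lem:var}
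For $0\le t\le\frac14$ we have $\var_t(u_x)\ge R/M$.
\end{lemma}

\begin{proof}
Fix a possible value of $\Bad$, and with it $\tau$. By Lemma~\ref{lem:density}, the law of $\psi$ under $\P_t$, restricted to the event that the bad set takes this value, has the following density with respect to $\nu$:
\begin{equation}\label{eq:p}
p(\psi)=\frac{\lambda^{-2|\Lambda|}}{\E e^{tu_x}}\,|\psi_x|^t\,|\det H(\psi)|^2\prod_{v\notin\Bad}\chi_v^2\prod_{v\in\Bad}\big(\rho(V_v)-\chi_v^2\big).
\end{equation}
For $\zeta\in\C$ let $\psi^\zeta_v=e^{\zeta\tau_v}\psi_v$. This action of $\C$ on $\Omega$ preserves $\nu$. For a function $q$ on $\Omega$, let $\nabla q$ and $\Delta q$ be the gradient and the Laplacian of $\zeta\mapsto q(\psi^\zeta)$ at $\zeta=0$. Let $\partial_1q$ be the derivative in the real direction.

By Lemma~\ref{lem:tau}(i) and \eqref{eq:V}, the last product in \eqref{eq:p} is invariant under the action. It is also bounded. The rest of \eqref{eq:p} is the squared modulus of a smooth function on $\Omega$. So $p$ is smooth along every orbit. Moreover, $p$, its first two derivatives along the action, and $|\nabla p|^2/p$ are bounded on compact subsets of $\Omega$. Expressions which involve $1/p$ or $\log p$ are taken to be zero where $p=0$. Define
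\[
I_\Bad=\int\frac{|\nabla p|^2}{p}\,d\nu,\qquad J_\Bad=\int p\,|\Delta\log p|\,d\nu.
\]

\emph{Step 1: the bound on $J_\Bad$.} The functions $\zeta\mapsto\det H(\psi^\zeta)$ and $\zeta\mapsto\psi_x^\zeta$ are holomorphic. The logarithms of their moduli are therefore harmonic away from their zeros. Thus, where $p>0$,
\begin{equation}\label{eq:harm}
\Delta\log p=2\sum_{v\notin\Bad}\Delta\log\chi_v.
\end{equation}
Where $\chi_v>0$ we have $|\psi_w/\psi_v|\le e^{K+1}\le M$ for all $w\sim v$. By \eqref{eq:V}, the fact that $\tau_o=0$, and Lemma~\ref{lem:tau}(iii), the derivative of order $j\in\{1,2\}$ of $\zeta\mapsto V_v(\psi^\zeta)$ at $0$ is at most $MZ_v^{j/2}$ in modulus. The difference $u_w-u_v$ changes by $(\tau_w-\tau_v)\re\zeta$. The chain rule now gives $|\nabla\chi_v|^2+|\Delta\chi_v|\le MZ_v$. Since $\chi_v\le C$,
\begin{equation}\label{eq:local}
|\Delta\log\chi_v|\le MZ_v/\chi_v^2.
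\end{equation}

Under $\P_t$, given $V$, the vertices are good independently, and $v$ is good with probability $\chi_v^2/\rho(V_v)$. The variable $Z_v$ does not depend on whether $v$ is good. Hence
\[
\E_t\Big[\one_{v\notin\Bad}\frac{Z_v}{\chi_v^2}\Big]=\E_t\Big[\one_{\chi_v>0}\frac{Z_v}{\rho(V_v)}\Big]\le C\,\E_tZ_v,
\]
because $\rho$ is bounded below on the support of $g$. Together with \eqref{eq:harm}, \eqref{eq:local} and Lemma~\ref{lem:tau}(iv), this yields
\begin{equation}\label{eq:J}
\sum_\Bad J_\Bad\le M/R.
\end{equation}

\emph{Step 2: $I_\Bad\le J_\Bad$.} Where $p>0$ we have $|\nabla p|^2/p=\Delta p-p\,\Delta\log p$. Where $p=0$, the function $\zeta\mapsto p(\psi^\zeta)$ has a minimum at $0$, so $\nabla p=0$ and $\Delta p\ge0$. Thus, everywhere,
\begin{equation}\label{eq:pointwise}
|\nabla p|^2/p\le\Delta p+p\,|\Delta\log p|.
\end{equation}
Let $\eta:\R^\Lambda\to[0,1]$ be smooth, compactly supported and equal to $1$ near the origin. Put $\eta_n(\psi)=\eta(u/n)$. Then $\eta_n$ has compact support in $\Omega$, tends to $1$ pointwise, and satisfies $\|\nabla\eta_n\|_\infty\to0$. The integral $I_n=\int\eta_n^2|\nabla p|^2/p\,d\nu$ is finite. Invariance of $\nu$ allows integration by parts:
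\[
\int\eta_n^2\,\Delta p\,d\nu=-2\int\eta_n\nabla\eta_n\cdot\nabla p\,d\nu\le2\|\nabla\eta_n\|_\infty\,I_n^{1/2}.
\]
Here we used Cauchy--Schwarz and $\int p\,d\nu\le1$. By \eqref{eq:pointwise},
\[
I_n\le J_\Bad+2\|\nabla\eta_n\|_\infty I_n^{1/2}.
\]
Letting $n\to\infty$ and using Fatou's lemma gives $I_\Bad\le J_\Bad$.

\emph{Step 3: the Cram\'er--Rao inequality.} By \eqref{eq:tight} with $B=\Lambda$, all moments of $u_x$ under $\P_t$ are finite. Let $a=\E_tu_x$. We have $\partial_1u_x=\tau_x$ and $\int\partial_1\big(\eta_n(u_x-a)p\big)\,d\nu=0$. Since $I_\Bad<\infty$, dominated convergence gives
\[
\tau_x\int p\,d\nu=-\int(u_x-a)\,\partial_1p\,d\nu\le\Big(\int(u_x-a)^2p\,d\nu\Big)^{1/2}I_\Bad^{1/2}.
\]
Sum over $\Bad$ and apply Cauchy--Schwarz once more. By Lemma~\ref{lem:tau}(ii), Step 2 and \eqref{eq:J},
\[
\tfrac12\le\E_t\tau_x\le\var_t(u_x)^{1/2}\,(M/R)^{1/2}.\qedhere
\]
\end{proof}

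\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega(t)=\log\E|G(x,o)|^t$. By \eqref{eq:tight} this function is smooth on $(-\frac12,\frac12)$. On $[0,\frac14]$ we have $\omega''(t)=\var_t(u_x)\ge R/M$. Consequently,
\[
\omega(\tfrac18)\le\frac{\omega(0)+\omega(\frac14)}2-\frac R{128M}.
\]
Now $\omega(0)=0$, and $\omega(\frac14)\le\log M$ by Lemma~\ref{lem:apriori}. Hence $\E|G(x,o)|^{1/8}\le Me^{-R/M}$. Finally, by H\"older's inequality and Lemma~\ref{lem:apriori},
\[
\E|G(x,o)|^{1/2}\le\big(\E|G(x,o)|^{1/8}\big)^{4/7}\big(\E|G(x,o)|\big)^{3/7}\le Me^{-R/M}.
\]
As $o$ and $x$ were arbitrary, the theorem follows.
\end{proof}

\section{Proof of Proposition~\ref{prop:grad}}\label{sec:grad}

We must show that $\psi$ is unlikely to be much smaller at many vertices $x_i$ than at neighbouring vertices $y_i$. We do so by varying the potential at the $y_i$. The effect on the values $\psi_{x_i}$ is governed by a minor of $G$, so we begin by bounding this minor from below. An \emph{induced matching} is a set of disjoint edges such that no other edge of $\Lambda$ joins two of their endpoints.

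\begin{lemma}\label{lem:match}
Let $\{x_i,y_i\}$, $1\le i\le k$, be an induced matching, and put $X=\{x_i\}$ and $Y=\{y_i\}$. If $B$ contains every vertex within distance $2$ of $X\cup Y$, then
\[
\E^B|\det G[X,Y]|^{-1/3}\le M^k.
\]
\end{lemma}

\begin{proof}
Let $N$ and $S$ be the sets of vertices at distance exactly $1$ and exactly $2$ from $X\cup Y$. Put $U=X\cup Y\cup N$ and $U^c=\Lambda\setminus U$. Then $|U|,|S|\le Ck$. By Jacobi's identity, $\det G[X,Y]=\pm P/Q$, where
\[
P=\frac{\det H[\Lambda\setminus Y,\Lambda\setminus X]}{\det H_{U^c}},\qquad Q=\frac{\det H}{\det H_{U^c}}.
\]

Regard $P$ as a multi-affine polynomial in $(V_v)_{v\in N}$. The coefficient of $\prod_{v\in N}V_v$ is
\[
\pm\lambda^{|N|}\,\frac{\det H[X\cup U^c,Y\cup U^c]}{\det H_{U^c}}=\pm\lambda^{|N|}\prod_{i=1}^kT_{x_iy_i}.
\]
The equality holds because no edge joins $X\cup Y$ to $U^c$ and the matching is induced. Lemma~\ref{lem:poly} gives $\E^B|P|^{-1}\le M^k$.

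Next, the Schur complement formula gives
\[
Q=\det\big(H_U-T[U,S]\,G_{U^c}[S,S]\,T[S,U]\big).
\]
Expand the determinant of the difference in complementary minors, and apply the Cauchy--Binet formula to the triple product. This produces at most $C^k$ terms. Up to sign, each is the product of a minor of $H_U$, two minors of $T$ of size at most $|U|$, and a minor of $G_{U^c}[S,S]$. A determinant is at most the product of the $\ell^1$ norms of its rows, and the degrees are bounded. Therefore
\[
|Q|\le C^k\,\mu\big(G_{U^c}[S,S]\big)\prod_{v\in U}(1+|V_v|).
\]
Since $G_{U^c}$ does not depend on the potential in $U$, Lemma~\ref{lem:apriori} gives $\E^B|Q|^{1/2}\le M^k$. By H\"older's inequality,
\[
\E^B|Q/P|^{1/3}\le\big(\E^B|Q|^{1/2}\big)^{2/3}\big(\E^B|P|^{-1}\big)^{1/3}\le M^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grad}]
Call an integer-valued function $m$ on the endpoints of $F$ a \emph{profile}, and write
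\[
D(m)=\sum_{\{v,w\}\in F}|m_v-m_w|.
\]
Let $\lfloor u\rfloor$ be the profile obtained by rounding $u$ down. The sum in the proposition is at most $D(\lfloor u\rfloor)+\ell$. So it suffices to prove that
\begin{equation}\label{eq:goal}
\P^B\big(D(\lfloor u\rfloor)=d\big)\le M^\ell e^{-cd},\qquad d\ge1.
\end{equation}

We first bound the probability of a single profile $m$ with $D(m)=d$. Select an edge of $F$ across which $m$ changes the most. Discard all edges having an endpoint within distance one of the selected edge, and repeat with the remaining edges. Each step removes at most $2A^2$ edges. We obtain an induced matching $\{x_i,y_i\}$, $1\le i\le k$, with $k\le\ell$. After naming the endpoints suitably, it satisfies
\begin{equation}\label{eq:greedy}
\sum_{i=1}^k(m_{y_i}-m_{x_i})\ge\theta d,\qquad\theta=\frac1{2A^2}.
\end{equation}
By Lemma~\ref{lem:match} and Markov's inequality,
\begin{equation}\label{eq:smalldet}
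\P^B\big(|\det G[X,Y]|<e^{-\theta d/2}\big)\le M^\ell e^{-\theta d/6}.
\end{equation}

Now fix the potential outside $Y$. Let $\mathcal E\subset\C^Y$ be the set of values of $(V_y)_{y\in Y}$ for which $H$ is invertible, $\lfloor u\rfloor=m$ and $|\det G[X,Y]|\ge e^{-\theta d/2}$. Consider the map
\[
(V_y)_{y\in Y}\longmapsto(\psi_v)_{v\in X},
\]
which is holomorphic where $H$ is invertible.

This map is injective on $\mathcal E$. Indeed, the columns $\psi,\psi'$ which correspond to two potentials $V,V'$ satisfy $\psi'-\psi=-\lambda G(V'-V)\psi'$. If both potentials come from $\mathcal E$ and $\psi'=\psi$ on $X$, then the invertible matrix $G[X,Y]$ annihilates the vector $((V'_y-V_y)\psi'_y)_{y\in Y}$. As $\psi'_y\ne0$, we get $V'=V$.

Since $\partial\psi_v/\partial V_y=-\lambda G(v,y)\psi_y$, the real Jacobian of the map on $\mathcal E$ is
\[
\lambda^{2k}|\det G[X,Y]|^2\prod_i|\psi_{y_i}|^2\ge\lambda^{2k}e^{-\theta d}\prod_ie^{2m_{y_i}}.
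\]
The image of $\mathcal E$ lies in a polydisc of volume $\prod_i\pi e^{2m_{x_i}+2}$. By \eqref{eq:greedy}, the volume of $\mathcal E$ is thus at most $M^ke^{-\theta d}$. As $\rho$ is bounded, a bound of the same form holds for its probability. Combining this with \eqref{eq:smalldet},
\begin{equation}\label{eq:profile}
\P^B\big(\lfloor u\rfloor=m\big)\le M^\ell e^{-\theta d/6}.
\end{equation}

It remains to count profiles. Fix an endpoint $v$ of an edge of $F$. By \eqref{eq:tight},
\[
\P^B\big(|u_v-\bar u_v^B|>d\big)\le C^\ell e^{-d/2}.
\]
Outside this event, $\lfloor u_v\rfloor$ takes one of at most $2d+2$ values, which are determined by the potential outside $B$. Since $F$ is connected, a profile is determined by its value at $v$ and its increments along $F$. The number of vectors in $\Z^\ell$ whose entries have absolute values summing to $d$ is at most
\[
e^{\theta d/12}\Big(\sum_{j\in\Z}e^{-\theta|j|/12}\Big)^\ell=C^\ell e^{\theta d/12}.
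\]
Summing \eqref{eq:profile} over these profiles gives
\[
\P^B\big(D(\lfloor u\rfloor)=d\big)\le C^\ell e^{-d/2}+(2d+2)M^\ell e^{-\theta d/12},
\]
which proves \eqref{eq:goal}.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

We return to the notation $H=T+\lambda V$ and $G=(H-z)^{-1}$, and write $G_U=(H_U-z)^{-1}$.

\begin{proof}[Proof of Corollary~\ref{cor:eig}]
The discriminant of the characteristic polynomial of $H$ is a polynomial in $V$. It does not vanish when the $V_v$ are far apart, so the eigenvalues are indeed almost surely simple.

Let $U=\Lambda\setminus\{o\}$, let $q$ be the column $T[U,\{o\}]$, and condition on the potential in $U$. For $z$ outside the spectrum of $H_U$, let $f_z$ equal $1$ at $o$ and $-(H_U-z)^{-1}q$ on $U$. Put
\[
s(z)=z-T_{oo}+q^{\mathsf T}(H_U-z)^{-1}q.
\]
Such a $z$ is an eigenvalue of $H$ exactly when $s(z)=\lambda V_o$, and the eigenvector is then $f_z$. Since $H$ is symmetric, $s'(z)=\sum_vf_z(v)^2$. So if $z=z_k$, then
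\[
|s'(z_k)|\le\|f_{z_k}\|_2^2=|\varphi_k(o)|^{-2},\qquad|\varphi_k(x)|\le|\varphi_k(x)|^{1/2}\le|f_{z_k}(x)|^{1/2}.
\]

The finitely many eigenvalues of $H_U$ almost surely contribute nothing to \eqref{eq:corr}. To see this, fix $z$, and suppose that $\varphi$ and $\tilde\varphi$ are eigenvectors with eigenvalue $z$ for two values $V_o$ and $\tilde V_o$. Symmetry gives $(V_o-\tilde V_o)\varphi(o)\tilde\varphi(o)=0$. Hence at most one value of $V_o$ admits such an eigenvector which does not vanish at $o$.

The sum in \eqref{eq:corr} is therefore almost surely at most
\[
\sum_{|z|\le A:\ s(z)=\lambda V_o}\frac{|f_z(x)|^{1/2}}{|s'(z)|^2}.
\]
By the area formula for the nonconstant rational function $s$, the average of this expression over $V_o$ equals
\[
\lambda^{-2}\int_{|z|\le A}\rho\big(s(z)/\lambda\big)\,|f_z(x)|^{1/2}\,d^2z\le M\int_{|z|\le A}|f_z(x)|^{1/2}\,d^2z.
\]
This proves \eqref{eq:corr} for $x=o$. For $x\ne o$ we have $f_z(x)=-\sum_{w\sim o}G_U(x,w)T_{wo}$. By monotonicity and the triangle inequality for resistances, the resistance between $x$ and $w$ in $U$ is at least $R(o,x)-1$. Theorem~\ref{thm:main}, applied to the graph induced on $U$, gives \eqref{eq:corr}.

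For the second claim, let $M$ be the constant in \eqref{eq:corr}. Multiply \eqref{eq:corr} by $e^{R(o,x)/(2M)}$ and sum over the pairs $o,x$ with $R(o,x)<\infty$. For the other pairs the sum in \eqref{eq:corr} vanishes almost surely. By Markov's inequality, with probability at least $1-1/|\Lambda|$,
\[
|\varphi_k(o)|^4|\varphi_k(x)|\le M|\Lambda|^3e^{-R(o,x)/(2M)}
\]
for all $o,x$ and all $k$ with $|z_k|\le A$. Let $o_k$ be a vertex at which $|\varphi_k|$ is largest. Then $|\varphi_k(o_k)|^4\ge|\Lambda|^{-2}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wire}]
Let $\Lambda=\{1,\dots,n\}\times\Sigma$, and let $G^{1n}$ be the $W\times W$ block of $G$ between layers $1$ and $n$. Let $(\phi_j)$, $\phi_j\in\C^\Sigma$, solve the eigenvalue equation of the wire on layers $1,\dots,n$, with $\phi_0=0$. Then $\phi_{n+1}=L_n\phi_1$, where $L_n$ is the upper left $W\times W$ block of $\Phi_n\cdots\Phi_1$. On the other hand, the equation says that $\phi_1=-G^{1n}\phi_{n+1}$. So $L_n^{-1}=-G^{1n}$.

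The $W$-th largest singular value of $\Phi_n\cdots\Phi_1$ is at least the smallest singular value of its submatrix $L_n$, which is $1/\|G^{1n}\|$. By Theorem~\ref{thm:main} and \eqref{eq:Rwire},
\[
\E\|G^{1n}\|^{1/2}\le MW^2e^{-(n-1)/(MW)}.
\]
Markov's inequality and the Borel--Cantelli lemma give, almost surely,
\[
\gamma_W\ge\liminf_{n\to\infty}\Big(-\frac1n\log\|G^{1n}\|\Big)\ge\frac1{MW}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fractal}]
The test function $\min(\dist_\Gamma(x,\cdot),r)/r$ shows that $R_*(r)\ge r^2/(Ab(r))$. This verifies the hypothesis when $b(r)=O(r^\alpha)$ with $\alpha<2$.

For the main claim we use the decoupling argument of \cite{ASFH}. Fix $\lambda$ and $z$. Let $a(n)$ be the supremum of $\E|G(x,y)|^{1/2}$ over all finite induced subgraphs $\Lambda$ and all $x,y\in\Lambda$ with $\dist_\Gamma(x,y)\ge n$. Lemma~\ref{lem:apriori} gives $a(n)\le M$.

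Let $\dist_\Gamma(x,y)\ge n\ge r+2$. Let $B$ and $B'$ be the intersections of $\Lambda$ with the balls of $\Gamma$ about $x$ of radii $r$ and $r+1$. Two applications of the resolvent identity give
\[
G(x,y)=\sum G_B(x,v)\,T_{vv'}\,G(v',w)\,T_{ww'}\,G_{\Lambda\setminus B'}(w',y).
\]
The sum runs over edges $(v,v')$ of $\Lambda$ leaving $B$ and edges $(w,w')$ of $\Lambda$ leaving $B'$. It has at most $Cb(r)^2$ terms. In each term $v$ is at distance $r$ from $x$, the vertices $v',w$ lie in $B'\setminus B$, and $w'$ is at distance $r+2$ from $x$.

The first and last Green functions in a term are independent of each other and of $(V_{v'},V_w)$. Average over $V_{v'}$ and $V_w$ using Lemma~\ref{lem:apriori}, and then apply Theorem~\ref{thm:main} to $G_B$. This gives
\[
a(n)\le M\,b(r)^2\,e^{-R_*(r)/M}\,a(n-r-2).
\]
By hypothesis we can choose $r$, independently of $z$, so that the factor in front of $a(n-r-2)$ is at most $\frac12$. Iterating proves the corollary.
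\end{proof}

\end{document}
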